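# Optimal postselection-free Bell violation with a lossy down-conversion source

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest CHSH parameter obtainable from a continuously pumped source of polarisation Bell pairs when every trial is counted. At overall detection efficiency η per photon, the optimum is

$$S_{\rm opt}=\max\Big\{2,\ \frac{2\sqrt2\,\eta}{2-\eta}\Big\}.$$

Whenever a violation is possible, this value is approached by letting each user report the first click of the trial. No heralding, coincidence selection, noise subtraction or photon-number resolution is needed. We prove that no other choice of polarisation analysers and no other local processing of the detection records does better, even with an unlimited supply of on-demand Bell pairs. The value exceeds the 2.35 ceiling of the standard down-conversion test for η ≥ 0.91 and tends to Tsirelson's bound as η → 1. We also give exact expressions including multipair emission and dark counts, and an application to device-independent key distribution. The work is theoretical.

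## 1. Introduction

Spontaneous parametric down-conversion (SPDC) is the most widely used way of producing entangled photons. The quality of such a source is commonly expressed through the Clauser–Horne–Shimony–Holt (CHSH) parameter [1],

$$S=E_{00}+E_{01}+E_{10}-E_{11},$$

where $E_{xy}$ is the correlation between Alice's and Bob's ±1 outputs for settings $x,y$. Local models obey $S\le2$, and quantum theory obeys $S\le2\sqrt2$ [2].

Vergyris *et al.* [3] built a fully guided-wave Sagnac source and obtained $S=2.75\pm0.02$ after dark count subtraction. Their analysis follows Strekalov *et al.* [4] and avoids discarding the short–long events of a Franson interferometer. It is, however, conditioned on coincidences. Device-independent applications need more: the trials must be fixed in advance, and each must give an output on both sides. We use *postselection-free* in this stronger sense. Empty trials, multiple pairs and lost photons then all enter $S$.

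Here, we show that the same optical layout can reach $2\sqrt2\,\eta/(2-\eta)$ in this setting, so that the random emission of SPDC costs nothing. Our main result is the matching upper bound, which holds at every efficiency.

### 1.1 State of the art in postselection-free photonic Bell tests

With coincidence selection, SPDC has given $S=2.82759\pm0.00051$ [5], and fibred Sagnac sources are now deployed in networks [6]. Values are much lower when all trials are kept. Caprara Vivoli *et al.* [7] optimised the state, pump power, analysers and binning for detectors that do not resolve modes. They found a maximum of about 2.35, even at η = 1. Coherent displacements before detection give about 2.45 [8]. With a continuous pump and fixed time bins, Shen *et al.* [9] measured $S=2.01602(32)$ at η ≈ 0.82. For one ideal pair per trial, the optimum under loss is known [10, 11].

The closest work is that of Brod and Galvão [12]. They approach $2\sqrt2$ using single-photon Fock inputs and number-resolving detectors, by running a ladder of interferometers and reporting the first successful one. Our rule is the time-domain counterpart of their ladder. The same selection idea underlies min-wise hashing and correlated sampling [13, 14]. Their derivation uses the fact that, without loss, both users agree on which attempt succeeded. We show in section 3.4 that with loss the ladder tends to $2\sqrt2\,\eta/(4-3\eta)$, which is below our value for all 0 < η < 1.

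Upper bounds for processing many pairs belong to the theory of nonlocality distillation. The bounds in [15–17] concern binary outcomes without loss. Kundu and Lalonde [18] allow erasures and joint quantum measurements, but their upper and lower bounds do not match. The optimality theorem of [14] concerns the probability of selecting a common item. Our bound covers arbitrary functions of the lossy records, including biased and setting-dependent ones, and to our knowledge it is new.

## 2. Proposed setup

### 2.1 Entangled photon pair generation

We consider the Sagnac loop of [3], adjusted to emit $|\Phi^+\rangle=(|VV\rangle+|HH\rangle)/\sqrt2$. Each user has a phase modulator, a polarising beam-splitter in the diagonal basis, and two click detectors labelled ±1. Each photon is detected independently with probability η. We write

$$\delta=1-\eta,\qquad J=\frac{\eta}{2-\eta}.$$

A trial is a clock-defined window of duration $T$, divided into $M$ independent slots. A slot contains on average μ pairs, and ν dark counts per detector. We use two standard descriptions of the source.

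*Independent pairs.* For a continuous pump with far less than one pair per coherence time, pairs are emitted as a Poisson process of rate $R$ [9]. Before loss, each pair gives outcomes $a,b=\pm1$ with probability $(1+abc)/4$. Here $c=V\cos(\phi_{\rm s}+\phi_{\rm i})$, $V\le 1$ is the visibility, and $\phi_{\rm s},\phi_{\rm i}$ are the modulator phases.

*Squeezed vacuum.* To include stimulated multipair emission, we let a slot contain $K$ modes, each in the state proportional to

$$\exp[\zeta(\hat a_V^\dagger\hat b_V^\dagger+\hat a_H^\dagger\hat b_H^\dagger)]|0\rangle .$$

Then $\mu=2Kn$ with $n=\zeta^2/(1-\zeta^2)$, and $V=1$.

### 2.2 Entanglement analysis setup

The settings stay fixed during a trial. Alice uses $\phi_{\rm s}=0,\pi/2$ and Bob uses $\phi_{\rm i}=-\pi/4,\pi/4$, so that

$$c_{xy}=(-1)^{xy}\,V/\sqrt2.\tag{1}$$

Each user applies the following **first-click rule**:

1. Find the earliest slot in which one of your detectors clicks, and output that detector's label.
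2. If both detectors click in that slot, toss a fair coin.
3. If there is no click in the whole trial, output +1.

The rule uses only local data and always gives an output. The local bound is therefore exactly 2, whether or not the source follows the models above.

## 3. Results

### 3.1 Click statistics in one slot

Let $X$ be the indicator that Alice's + detector clicks in a given slot, minus the indicator that her − detector clicks. Define $Y$ likewise for Bob. Let $Q_\pm$ be the probability that a given detector of Alice and a given detector of Bob, with labels of product ±1, are both silent. Writing $X$ and $Y$ in terms of no-click indicators gives

$$C(c):=\langle XY\rangle=2(Q_+-Q_-).$$

Let $P_0$ be the probability that all four detectors are silent.

An independent pair triggers at least one of the two given detectors with probability $\eta-\eta^2(1\pm c)/4$. Hence

$$Q_\pm=e^{-2\nu-\mu\eta+\mu\eta^2(1\pm c)/4},\qquad P_0=e^{-4\nu-\mu\eta(2-\eta)}.\tag{2}$$

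For squeezed vacuum, the two detected modes form a centred Gaussian state with $\langle\hat a^\dagger\hat a\rangle=\langle\hat b^\dagger\hat b\rangle=\eta n$ and $|\langle\hat a\hat b\rangle|^2=\eta^2n(1+n)(1\pm c)/2$. The moments $\langle\hat a^2\rangle$, $\langle\hat b^2\rangle$ and $\langle\hat a^\dagger\hat b\rangle$ vanish. Such a state has vacuum probability $[(1+\eta n)^2-|\langle\hat a\hat b\rangle|^2]^{-1}$, so

$$Q_\pm=\frac{e^{-2\nu}}{[(1+\eta n)^2-\eta^2n(1+n)(1\pm c)/2]^{K}},\qquad P_0=\frac{e^{-4\nu}}{[1+n\eta(2-\eta)]^{2K}}.\tag{3}$$

Here $P_0$, which does not depend on the analysers, was evaluated in the H/V basis.

In both models the click statistics are unchanged when the labels ± are exchanged on both sides. For squeezed vacuum this is the symmetry $(\hat a_H,\hat b_H)\to(-\hat a_H,-\hat b_H)$.

### 3.2 Entanglement analysis

**Theorem 1.** *In either model, the first-click rule gives exactly*

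$$S=2P_0^M+(1-P_0^M)\,\frac{4\,C(V/\sqrt2)}{1-P_0}.\tag{4}$$

*In particular, $S\to2\sqrt2\,VJ$ when $\mu\to0$, $M\mu\to\infty$ and $\nu/\mu\to0$.*

*Proof.* With probability $P_0^M$ nothing clicks, and both outputs are +1. Otherwise, consider the first slot $j$ containing a click on either side.

If both users click in slot $j$, the product of their outputs, averaged over the coins, is $XY$. If only one user clicks, that user's output has zero mean by the label symmetry. It is also independent of the later slots, which determine the other output. This case contributes zero, as does $XY$. Therefore

$$E_{xy}=P_0^M+\sum_{j=1}^MP_0^{\,j-1}C(c_{xy}).$$

Since $C$ is odd, (4) follows. To first order, (2) and (3) both give $C\simeq\mu\eta^2c$ and $1-P_0\simeq\mu\eta(2-\eta)+4\nu$, which proves the limit. ∎

The factor $J$ is the probability that the first pair seen by either user is seen by both.

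### 3.3 Optimality of the first-click rule

The rule ignores every later click. One might hope to do better with majorities, parities, arrival-time patterns or different analysers. We now exclude all of these.

For a 2×2 matrix $c$ with entries in [−1, 1], a lossy pair is described by

$$P_c(a,b|x,y)=\pi(a)\pi(b)(1+c_{xy}ab),\qquad \pi(\pm1)=\eta/2,\quad\pi(0)=\delta,\tag{5}$$

where the outcome 0 means no detection. A *rule* for $N$ independent pairs consists of four arbitrary functions $f_0,f_1,g_0,g_1:\{0,\pm1\}^N\to\{\pm1\}$. Its CHSH value is

$$S(c)=\sum_{x,y}(-1)^{xy}\langle f_x(\mathbf a)\,g_y(\mathbf b)\rangle .$$

**Theorem 2.** *For every η, every $N$ and every rule:*

*(a) if $c$ is given by (1), then $S(c)\le\max\{2,\,2\sqrt2\,VJ\}$;*

*(b) if $c_{xy}=\boldsymbol\alpha_x\cdot\boldsymbol\beta_y$ for any real unit vectors, then $S(c)\le\max\{2,\,2\sqrt2\,J\}$.*

Part (b) covers all polarisation analysers acting on $|\Phi^+\rangle$. By Tsirelson's vector representation [2], it also covers any state and binary measurements with unbiased single-photon outcomes.

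The theorem applies to any local processing of the time tags of an independent-pair source. Indeed, fix the emission times, dark counts, timing errors and all local or shared coins. Each output is then a function of the local setting and outcome string, so the bound holds conditionally and hence on average. Together with Theorem 1, this gives the optimum stated in the abstract. The value 2 is reached by constant outputs.

The proof subtracts from $S(c)$ a multiple of the value that the *same rule* achieves on a local distribution. The remainder is bounded by a quadratic inequality that the first-click rule saturates.

#### Three lemmas

Extra loss can be simulated by a randomised rule, and both bounds equal 2 for $\eta\le2(\sqrt2-1)$. We may therefore assume $\eta\ge2(\sqrt2-1)$. Put

$$\gamma=2-\frac1J=1-\frac{2\delta}{\eta},\qquad\gamma_*=2-\sqrt2,$$

so that $\gamma_*\le\gamma\le1$. We write $\tilde c_{xy}=(-1)^{xy}c_{xy}$ and $s(c)=\sum_{x,y}\tilde c_{xy}$. The all-ones matrix is $\mathbf 1$, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

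For $I\subseteq\{1,\dots,N\}$, let $\hat f(I)=\langle f(\mathbf a)\prod_{i\in I}a_i\rangle$, the average being over $\pi^{\otimes N}$. Expanding the product of $N$ factors (5), as is done without loss in [15], gives

$$\langle f(\mathbf a)g(\mathbf b)\rangle=\sum_Ic_{xy}^{|I|}\,\hat f(I)\,\hat g(I).\tag{6}$$

**Lemma 1.** *Every $f:\{0,\pm1\}^N\to\{\pm1\}$ satisfies $\sum_I(2-\gamma^{|I|})\hat f(I)^2\le1$.*

*Proof.* We use a triangle inequality, in the spirit of the subadditivity argument of [19]. Draw three strings $\mathbf a,\mathbf a',\mathbf a''$, independently at each coordinate, from the following distribution, where $z$ is a uniform sign.

| $(a,a',a'')$ | $(0,0,0)$ | $(0,z,z)$ | $(z,z,0)$ | $(z,0,-z)$ | $(z,z,z)$ |
|---|---|---|---|---|---|
| probability | $\delta^2$ | $\eta\delta$ | $\eta\delta$ | $\eta\delta$ | $\eta^2-\eta\delta$ |

The pairs $(a,a')$ and $(a',a'')$ have the law (5) with correlation 1. The pair $(a,a'')$ has the law (5) with correlation $(\eta^2-2\eta\delta)/\eta^2=\gamma$. Since $f$ takes values ±1,

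$$f(\mathbf a)f(\mathbf a')+f(\mathbf a')f(\mathbf a'')-f(\mathbf a)f(\mathbf a'')\le1.$$

Averaging and using (6) proves the claim. ∎

The next lemma is a form of the known detection-loophole threshold [20, 21]. We include a proof for completeness.

**Lemma 2.** *Suppose that all eight CHSH combinations of $c$ are at most 2, or that $2\le s(c)\le2/J$. Then $P_c$ has a local model, so $S(c)\le2$ for every rule.*

*Proof.* In the first case the lossless distribution is local by Fine's theorem [22], and loss is a local operation.

In the second case, put $\theta=(4-s(c))/2$. Since $2/J=4-2\gamma$, we have $\theta\in[\gamma,1]$. Write

$$\tilde c=\mathbf 1-2\theta p,\tag{7}$$

where the entries of $p$ are nonnegative and sum to 1. Then $c=\gamma\ell+(1-\gamma)v$, with $\tilde\ell=\mathbf 1-2p$ and $\tilde v=\mathbf 1-2p(\theta-\gamma)/(1-\gamma)$. The entries of $v$ lie in [−1, 1], and $v$ is not needed if γ = 1. The matrix ℓ is a mixture of sign matrices of the form $a_xb_y$, so it has a local model with unbiased outcomes.

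Now let the hidden variable select one of the following behaviours.

- With probability $\gamma\eta^2$, use the model for ℓ.
- With probability $\delta^2$, all four settings give 0.
- For each of the four settings, with probability $\eta\delta$, only that setting gives 0. The other setting of the same user gives a uniform sign. The distant user multiplies this sign by independent signs whose means are the corresponding entries of $v$.

These probabilities sum to 1. For given $(x,y)$, both outcomes vanish with probability $\delta^2$, and each vanishes alone with probability $\eta\delta$. The correlation is $\gamma\eta^2\ell_{xy}+2\eta\delta v_{xy}=\eta^2c_{xy}$. The model is invariant under a global sign flip, so it reproduces (5). Independent copies give a local model for $N$ pairs. ∎

**Lemma 3.** *If $c_{xy}=\boldsymbol\alpha_x\cdot\boldsymbol\beta_y$ with unit vectors, then $\|[(-1)^{xy}c_{xy}^k]\|\le\sqrt2$ for all $k\ge0$.*

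*Proof.* Taking tensor powers of the vectors reduces the claim to $k=1$. The matrix $[(-1)^{xy}]$ has norm $\sqrt2$. For $\xi,\chi\in\mathbb R^2$, applying this bound to each vector component and then using Cauchy–Schwarz gives

$$\sum_{x,y}(-1)^{xy}(\xi_x\boldsymbol\alpha_x)\cdot(\chi_y\boldsymbol\beta_y)\le\sqrt2\,|\xi||\chi|.\qquad∎$$

#### Proof of Theorem 2

Flipping the outcomes of one setting can be absorbed into the rule. We may thus assume that $s(c)$ is the largest of the eight CHSH combinations of $c$. If $s(c)\le2/J$, Lemma 2 applies. Assume from now on that $s(c)>2/J$, and set $V=1$ in part (b). Since $s(c)\le2\sqrt2\,V$, we have $VJ>1/\sqrt2$.

Define

$$\lambda=(2+\sqrt2)(1-VJ)\in[0,1),\qquad t=\frac1{\sqrt2J}=\frac{2-\gamma}{\sqrt2}<V.$$

Direct substitution gives

$$2\lambda+2\sqrt2(1-\lambda)=2\sqrt2\,VJ,\qquad V-\lambda t=(1-\lambda)(2-\gamma)=(2+\sqrt2)(V-t).\tag{8}$$

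It suffices to find $c'$ satisfying the hypothesis of Lemma 2 such that the matrices $W_k=[(-1)^{xy}(c_{xy}^k-\lambda c_{xy}'^{\,k})]$ obey

$$\|W_k\|\le\sqrt2(1-\lambda)(2-\gamma^k)\qquad\text{for all }k\ge0.\tag{9}$$

Indeed, (6), (9) and Lemma 1, applied to each of the four functions, then give

$$S(c)-\lambda S(c')\le\sum_I\frac{\|W_{|I|}\|}2\Big(\sum_x\hat f_x(I)^2+\sum_y\hat g_y(I)^2\Big)\le2\sqrt2(1-\lambda).$$

As $S(c')\le2$, the theorem follows from (8). For $k=0$, (9) is an equality. We verify it for $k\ge1$ in three cases.

**Part (a).** Take $c'=(t/V)c$, so that $s(c')=2/J$. All entries of $W_k$ have modulus $2^{-k/2}(V^k-\lambda t^k)$, so

$$\|W_k\|\le\sqrt2\;2^{-(k-1)/2}(V^k-\lambda t^k).$$

By (8) and Bernoulli's inequality,

$$\begin{aligned}V^k-\lambda t^k&=V^{k-1}(V-\lambda t)+\lambda t(V^{k-1}-t^{k-1})\\&\le(V-\lambda t)\Big(1+\frac{k-1}{2+\sqrt2}\Big)\le(V-\lambda t)\,2^{(k-1)/2}.\end{aligned}$$

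Thus $\|W_k\|\le\sqrt2(1-\lambda)(2-\gamma)$, which implies (9).

**Part (b), λ ≤ 1/2.** Take $c'=tc$. Its largest CHSH combination is $s(c')\le2/J$, so Lemma 2 applies. Lemma 3 gives $\|W_k\|\le\sqrt2(1-\lambda t^k)$. We therefore need

$$\varphi_k:=(1-2\lambda)+\lambda t^k-(1-\lambda)\gamma^k\ge0.$$

Equation (8) says that $\varphi_1=0$, that is, $(1-\lambda)(\gamma-t)=(1-t)(1-2\lambda)$. Consequently

$$\varphi_{k+1}=t\varphi_k+(1-t)(1-2\lambda)(1-\gamma^k),$$

and $\varphi_k\ge0$ follows by induction.

**Part (b), λ > 1/2.** In this range $\gamma<2\sqrt2-2<0.829$, and

$$\lambda=(2+\sqrt2)J(1-\gamma),\qquad1-\lambda=(1+\sqrt2)J(\gamma-\gamma_*).\tag{10}$$

Write $\tilde c$ as in (7), now with $\gamma_*\le\theta<\gamma$. Take $\tilde c'=\mathbf 1-2\gamma p$, for which $s(c')=2/J$.

*The case $k=1$.* With $\rho=\gamma/\theta\in(1,\gamma/\gamma_*]$, we have

$$W_1=(1-\lambda\rho)\,\tilde c+\lambda(\rho-1)\mathbf 1 .$$

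Since $J\gamma=\gamma/(2-\gamma)\ge\sqrt2-1$, (10) gives $1-\lambda\ge1-\gamma_*/\gamma$. Hence $\lambda\rho\le1$, and both coefficients are nonnegative. By Lemma 3 and (8),

$$\|W_1\|\le\sqrt2-2\lambda+\lambda\rho\gamma_*\le\sqrt2-\lambda(2-\gamma)=\sqrt2(1-\lambda)(2-\gamma).$$

*The case $k\ge2$.* Let $\Delta_k=[(\tilde c_{xy})^k-(\tilde c'_{xy})^k]$. Lemma 3 gives $\|W_k\|\le\sqrt2(1-\lambda)+\lambda\|\Delta_k\|_F$. By (10), inequality (9) follows if

$$\|\Delta_k\|_F\le(\gamma-\gamma_*)\frac{1-\gamma^k}{1-\gamma}.$$

The last factor is at least $1+\gamma_*>1.58$, so it is enough to prove

$$\|\Delta_k\|_F\le1.52\,(\gamma-\gamma_*).\tag{11}$$

We have $\Delta_k=\int_\theta^\gamma D(h)\,dh$, where, with $w_{xy}=2hp_{xy}$,

$$D_{xy}=2kp_{xy}(1-w_{xy})^{k-1}=\frac kh\,w_{xy}(1-w_{xy})^{k-1}.$$

We use the fact that the maximum of $kw(1-w)^{k-1}$ on [0, 1] is $(1-1/k)^{k-1}$. This equals 1/2 for $k=2$ and is at most 4/9 for $k\ge3$.

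Suppose first that all $p_{xy}\le4/5$. Then all $w_{xy}$ lie in [0, 4/3], where $w(1-w)^2\le4/27$. For $k=2$ this gives

$$\|D\|_F^2=\frac8h\sum_{x,y}p_{xy}\,w_{xy}(1-w_{xy})^2\le\frac{32}{27\gamma_*}<1.52^2.$$

For $k\ge3$, we have $kw|1-w|^{k-1}\le4k/3^k\le4/9$ on [1, 4/3] as well. Thus $\|D\|_F\le8/(9\gamma_*)<1.52$. Integration gives (11).

Suppose instead that one entry has $p_{xy}>4/5$. The four vectors $\boldsymbol\alpha_{x'}-(-1)^{x'y'}\boldsymbol\beta_{y'}$ have squared lengths $4\theta p_{x'y'}$. The vector $\boldsymbol\alpha_x+(-1)^{xy}\boldsymbol\beta_y$ is a signed sum of the three with $(x',y')\ne(x,y)$. For example,

$$\boldsymbol\alpha_1-\boldsymbol\beta_1=(\boldsymbol\alpha_1-\boldsymbol\beta_0)-(\boldsymbol\alpha_0-\boldsymbol\beta_0)+(\boldsymbol\alpha_0-\boldsymbol\beta_1).$$

Cauchy–Schwarz gives $4-4\theta p_{xy}\le12\theta(1-p_{xy})$, so $\theta\ge1/(3-2p_{xy})>5/7$. Because $\gamma<0.829<10/7-\gamma_*$, it follows that $\gamma-\theta<(\gamma-\gamma_*)/2$.

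For $h\in[\theta,\gamma]$, the large entry has $|1-w_{xy}|<2/3$, so $|D_{xy}|\le2k(2/3)^{k-1}\le8/3$. The other three entries have $w\le1$ and modulus at most $1/(2h)<0.7$. Hence $\|D\|_F<3$, and integration again gives (11). ∎

### 3.4 Performance evaluation

**Comparison with other schemes.** Consider first the ladder of [12], run unchanged at efficiency η. Each rung delivers a Bell pair with probability 1/2, and otherwise sends both photons to one user. A user accepts a rung on detecting exactly one photon.

Both users accept with probability $\eta^2/2$. At least one accepts with probability $\eta(2-\eta)/2+\eta\delta=\eta(4-3\eta)/2$, and a lone accepted outcome is unbiased. By the argument of Theorem 1, every ladder gives a convex combination of 2 and $2\sqrt2\,\eta/(4-3\eta)$. Its threshold is η ≈ 0.906, against 0.828 for SPDC with the first-click rule.

The following table evaluates the formulas for $V=1$.

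| η | Fock-state ladder, any length | SPDC, first click |
|---|---|---|
| 0.85 | no violation | 2.091 |
| 0.90 | no violation | 2.314 |
| 0.95 | 2.337 | 2.559 |
| 0.99 | 2.719 | 2.772 |

At η = 0.91, the first-click value already exceeds the lossless optimum of [7]. For η ≥ 0.986, it exceeds the conditioned and noise-subtracted value of 2.75 in [3], with nothing discarded.

One on-demand Bell pair, with missing clicks assigned to +1, gives $S-2=(1-\delta^2)(2\sqrt2J-2)$. Above threshold, the SPDC source therefore does at least as well as this deterministic source. By Theorem 2, further on-demand Bell pairs cannot overtake it.

**Multipair emission.** For $K=1$, η = 1 and ν = 0, the fraction in (4) is

$$\frac{2\sqrt2\,(1+n)}{(1+n/2)(1+n+n^2/8)}.$$

With $n=0.01$ and $M=500$, equation (4) gives $S=2.814$, including all photon numbers.

**Dark counts and timing.** For independent pairs, short slots and a dark count rate $d$ per detector, (4) becomes

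$$S=2e^{-\Gamma T}+(1-e^{-\Gamma T})\frac{2\sqrt2\,V\eta^2R}{\Gamma},\qquad\Gamma=\eta(2-\eta)R+4d.$$

Dead time and afterpulses that follow the first click have no effect, provided the detectors have recovered when the next window opens.

Suppose also that each time tag is displaced by at most σ, and let $r=\eta R+2d$ be the click rate of one user. That user's output can change only if a click lies within σ of a window edge, or if the first click is followed by another within 2σ. These events have total probability at most $6r\sigma$. Each correlator then changes by at most $24r\sigma$, and $S$ by at most $96r\sigma$.

For example, take η = 0.9, $V=0.99$, $R=10^6\,{\rm s^{-1}}$, $T=10\,\mu$s, $d=100\,{\rm s^{-1}}$ and σ = 50 ps. These expressions give $S>2.28$.

**Requirements.** The apparatus of [3] had an overall efficiency below 5%, so the scheme needs much lower loss and better detectors. Bulk SPDC setups have reached about 87.5% [23], where the ideal first-click value is 2.20.

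A trial consumes several pairs, so the gain is per setting choice and not necessarily per second. Closing the locality loophole also requires the windows to be spacelike separated.

### 3.5 Device-independent key distribution

Give Bob a third setting $\phi_{\rm i}=0$, paired with Alice's $\phi_{\rm s}=0$. In the limit of Theorem 1, the outputs are unbiased and their error rate is $q=(1-VJ)/2$. Acín *et al.* [24] showed that the asymptotic key rate against collective attacks is at least

$$1-H_2(q)-H_2\!\left(\frac{1+\sqrt{S^2/4-1}}2\right),$$

where $H_2$ is the binary entropy.

With $S=2\sqrt2\,VJ$ and $V=1$, this is positive for η ≥ 0.925. It equals 0.25 bit per trial at η = 0.95 and tends to one bit as η → 1. Noisy preprocessing with partially entangled states tolerates lower efficiencies [25]. The benefit of the present rule is that an unheralded SPDC source can approach a full secret bit per trial.

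## 4. Conclusion

We have found the exact postselection-free CHSH optimum, $\max\{2,\,2\sqrt2\,\eta/(2-\eta)\}$, for a source of independent Bell pairs under symmetric loss. It can be approached with the layout of the guided-wave source of Vergyris *et al.*, using click detectors and a local rule on the time tags. Neither the vacuum nor the multipair component of SPDC prevents an approach to Tsirelson's bound.

The upper bound assumes independent pairs, unbiased single-photon outcomes and analysers that stay fixed during a trial. It does not cover the partially entangled states of Eberhard [10], which remain preferable near and below η = 0.828. Nor does it cover feed-forward or joint measurements on several photons. The optimum with those resources, and an experimental test of the present scheme, are left open.

## References

[1] J F Clauser, M A Horne, A Shimony and R A Holt, *Phys. Rev. Lett.* **23**, 880 (1969).

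[2] B S Cirel'son, *Lett. Math. Phys.* **4**, 93 (1980).

[3] P Vergyris, F Kaiser, E Gouzien, G Sauder, T Lunghi and S Tanzilli, Fully guided-wave photon pair source for quantum applications, arXiv:1704.00639.

[4] D V Strekalov, T B Pittman, A V Sergienko, Y H Shih and P G Kwiat, *Phys. Rev. A* **54**, R1 (1996).

[5] H S Poh *et al.*, Approaching Tsirelson's bound in a photon pair experiment, arXiv:1506.01865.

[6] T Troisi *et al.*, High-brightness fiber-based Sagnac source of entangled photon pairs for multiplexed quantum networks, arXiv:2602.08863.

[7] V Caprara Vivoli *et al.*, Challenging preconceptions about Bell tests with photon pairs, arXiv:1405.1939.

[8] C Invernizzi, S Olivares, M G A Paris and K Banaszek, *Phys. Rev. A* **72**, 042105 (2005).

[9] L Shen *et al.*, Randomness extraction from Bell violation with continuous parametric down conversion, arXiv:1805.02828.

[10] P H Eberhard, *Phys. Rev. A* **47**, R747 (1993).

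[11] N Gigena *et al.*, Self-testing tilted strategies for maximal loophole-free nonlocality, arXiv:2405.08743.

[12] D J Brod and E F Galvão, Linear-optical nonlocality without postselection, arXiv:2611.19570.

[13] A Z Broder, On the resemblance and containment of documents, *Proc. Compression and Complexity of Sequences* (1997).

[14] M Bavarian, B Ghazi, E Haramaty, P Kamath, R L Rivest and M Sudan, Optimality of correlated sampling strategies, *Theory of Computing* **16**(12) (2020).

[15] P Høyer and J Rashid, Optimal protocols for nonlocality distillation, arXiv:1009.1668.

[16] D D Dukaric and S Wolf, A limit on non-locality distillation, arXiv:0808.3317.

[17] S Beigi and A Gohari, Monotone measures for non-local correlations, *IEEE Trans. Inf. Theory* **61**, 5185 (2015).

[18] S Kundu and O Lalonde, Non-local games and communication complexity with noisy entanglement, arXiv:2609.05122.

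[19] G Kindler and R O'Donnell, Gaussian noise sensitivity and Fourier tails, *Proc. IEEE Conference on Computational Complexity* (2012).

[20] A Garg and N D Mermin, *Phys. Rev. D* **35**, 3831 (1987).

[21] J-Å Larsson, *Phys. Rev. A* **57**, 3304 (1998).

[22] A Fine, *Phys. Rev. Lett.* **48**, 291 (1982).

[23] W-Z Liu *et al.*, *Phys. Rev. Lett.* **129**, 050502 (2022).

[24] A Acín *et al.*, *Phys. Rev. Lett.* **98**, 230501 (2007).

[25] M Ho *et al.*, *Phys. Rev. Lett.* **124**, 230502 (2020).
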